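\documentclass[12pt]{article}
\usepackage{amsfonts,amsthm,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\begin{document}

\begin{center}
\textbf{A short proof of minimaxity for Bayes estimators of a nonnegative location parameter with unknown scale}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\sc Summary}
\end{center}
{\small
We consider a spherically symmetric model with a residual vector, an unknown scale and a nonnegative location parameter. Jafari Jozani, Marchand and Strawderman (2012) showed that the generalized Bayes estimator for the truncated non-informative prior, along with a class of related estimators, improves on the minimum risk equivariant estimator and is therefore minimax. They treat normal models under convex loss, and models with a monotone likelihood ratio in the scale under $L^p$ loss. We give a short proof of these results. After one rotation of the plane, the required inequality follows from a single sign change of an explicit function, and one computation serves every $p>0$. The proof also needs fewer hypotheses: the loss need not be convex in the normal model, and the density needs no shape condition under $L^p$ loss.}

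\section{Introduction}

\subsection{Preamble}

Let $X\sim N(\mu,\sigma^2)$ and $S^2\sim\sigma^2\chi^2_n$ be independent, and suppose it is known that $\mu\ge0$. When $\sigma$ is known, the Bayes estimator for the flat prior on $[0,\infty)$ dominates $X$ under squared error loss (Katz, 1961), and the same phenomenon occurs for many other models and losses (Farrell, 1964; Marchand and Strawderman, 2005). The case of unknown $\sigma$ is harder. Kubokawa (2004) settled it for scale invariant squared error loss. Jafari Jozani, Marchand and Strawderman (2012), hereafter JMS, then extended his result to other losses, models and priors.

JMS argue separately for convex losses, for $L^p$ losses with $p<1$, and for $L^p$ losses with $p\ge1$. They also use two different arguments to show that the Bayes correction is monotone, and they order the Bayes estimators by differentiating with respect to the prior. Our purpose is to reach their conclusions by a shorter route.

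\subsection{The problem}

Let $S$ be the norm of an $n$-dimensional residual vector, $n\ge1$, and let $(X,S)$ have density
\[
\frac{s^{n-1}}{\sigma^{n+1}}\,f\Big(\frac{(x-\mu)^2+s^2}{\sigma^2}\Big),\qquad x\in\mathbb R,\ s>0,
\]
where $f\ge 0$ is known, $\mu\ge0$ and $\sigma>0$. The normal model is the case $f(t)=Ke^{-t/2}$, with $K$ a constant. The loss is $\rho((d-\mu)/\sigma)$, where $\rho$ is locally absolutely continuous, $\rho(0)=0$, and $\rho'(t)$ has the strict sign of $t$ for $t\neq0$. Two further properties of the loss will be relevant:
\begin{gather}
|\rho'(-t)|\le\rho'(t)\quad\text{for } t>0, \label{asym}\\
\rho(t)=c_1|t|^p\,1_{\{t<0\}}+c_2|t|^p\,1_{\{t\ge0\}},\qquad p>0,\quad c_2\ge c_1>0. \label{lp}
\end{gather}
Even losses satisfy (\ref{asym}), and so do the losses (\ref{lp}).

As in JMS, we assume that there is a unique minimum risk equivariant estimator $\delta_0=X+c_0S$, with finite risk. We also assume that the generalized Bayes estimators $\delta_{\pi_l}$ under discussion exist, in the sense that the posterior expected loss attains a finite minimum. The priors are
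\[
\pi_l(\mu,\sigma)=\sigma^{-(l+1)}\,1_{\{\mu\ge0,\ \sigma>0\}},\qquad l\ge0 .
\]
Let $C$ be the class of estimators $\delta_g=\delta_0+g(X/S)S$ with $g$ nonincreasing and nonconstant, and $g(y)\to0$ as $y\to\infty$. We write $g_{\pi_l}$ for the function $g$ that corresponds to $\delta_{\pi_l}$. Assuming that $f'<0$, that $tf'(t)/f(t)$ is decreasing, and that $g$ is absolutely continuous, JMS prove the following (their Theorems 2, 4 and 3).
\begin{enumerate}
\item[\bf (A)] For the normal model and convex $\rho$ satisfying (\ref{asym}), every $\delta_g\in C$ with $g\le g_{\pi_0}$ improves on $\delta_0$ and is minimax. These estimators include $\delta_{\pi_0}$ and, when $\rho$ is even, every $\delta_{\pi_l}$ with $l>0$.
\item[\bf (B)] The same holds for general $f$ and the losses (\ref{lp}) with $p\ge1$.
\item[\bf (C)] For general $f$ and $\rho(t)=|t|^p$ with $0<p<1$, the estimator $\delta_{\pi_0}$ improves on $\delta_0$ and is minimax.
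\end{enumerate}
We prove all the improvements listed in {\bf (A)} under either of the following hypotheses, which between them cover {\bf (A)}, {\bf (B)} and {\bf (C)}:
\begin{enumerate}
\item[\bf (N)] $f$ is normal and $\rho$ satisfies (\ref{asym});
\item[\bf (P)] $f$ is arbitrary and $\rho$ is given by (\ref{lp}).
\end{enumerate}
We quote one result, which JMS also quote, and use it only to pass from improvement to minimaxity. \emph{If $\rho(-\infty)=\rho(+\infty)$, finite or not, then $\delta_0$ is minimax on $\{\mu\ge0,\sigma>0\}$} (Kiefer, 1957; Marchand and Strawderman, 2012, Corollary 1 and Example (C)). This proviso holds when $\rho$ is convex, even, or of the form (\ref{lp}).

The outline of the proof comes from earlier work. We use Kubokawa's (1994) integral expression of risk difference, which goes back to Brewster and Zidek (1974), and single crossing arguments in the manner of Karlin (1968). From JMS we take three ideas, each proved again below: the reflection in Lemma \ref{reflect}, the likelihood ratio behind Theorem \ref{normal}, and the pairing of points at equal distance from the origin in Theorem \ref{power}. The savings come from working in the coordinates (\ref{rot}), from comparing minimizers directly, and from integrating out the radius when the loss is homogeneous.

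Section 2 describes the Bayes estimators, and Section 3 reduces the problem to one implication. That implication is verified under {\bf (N)} in Section 4 and under {\bf (P)} in Section 5.

\section{Preliminary results on the estimators $\delta_{\pi_l}$}

In this section {\bf (N)} or {\bf (P)} holds. We allow $l>0$ only when $\rho$ is even, and we put $m=n+l$.

\subsection{The underlying model}

Set $U=(X-\mu)/\sigma$, $V=S/\sigma$ and $\lambda=\mu/\sigma$. Then $(U,V)$ has density $v^{n-1}f(u^2+v^2)$ on $v>0$, and $Y=X/S=(U+\lambda)/V$. Writing $E[Z;A]$ for $E[Z1_A]$, define
\begin{align*}
F_l(y,a)&=E[V^l\rho(U+aV);\,U<yV],\\
B_l(y,a)&=E[V^{l+1}\rho'(U+aV);\,U<yV],\\
\psi(\lambda,y,a)&=E[V\rho'(U+aV);\,U+\lambda<yV].
\end{align*}
Thus $\psi(0,y,a)=B_0(y,a)$. When $y+a\le0$, the integrands of $B_l$ and $\psi$ are negative.

Under {\bf (P)}, polar coordinates show that $F_l$ and $B_l$ depend on $f$ only through the positive factor $\int_0^\infty r^{m+p}f(r^2)\,dr$, which is finite because $\delta_{\pi_l}$ exists. (This is the robustness property in Lemma 3 of JMS; see also Maruyama, 2003.) \emph{It therefore suffices to prove the statements of this section under} {\bf (N)}.

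The function $F_l(\infty,\cdot)$ attains a finite minimum at $c_0$. For $l=0$ this is the definition of $c_0$. For $l>0$ the loss is even, so $c_0=0$ by symmetry and uniqueness. In the normal model $U$ is independent of $V$, and $E\rho(U+t)\ge E\rho(U)$ because the sublevel sets of $\rho$ are symmetric intervals. This gives the claim.

Next we deal with integrability. With $\rho'_-=\max(-\rho',0)$,
\begin{equation}\label{neg}
E\int_{c_0}^\infty V^{l+1}\rho'_-(U+aV)\,da\le F_l(\infty,c_0)<\infty .
\end{equation}
Fubini's theorem therefore gives
\begin{equation}\label{ftc}
F_l(y,a)=F_l(y,c_0)+\int_{c_0}^aB_l(y,t)\,dt,\qquad a\ge c_0 .
\end{equation}
Call $a>c_0$ \emph{regular} if $V\rho'_-(U+aV)$ and $V^{l+1}\rho'_-(U+aV)$ are integrable. By (\ref{neg}), almost every $a>c_0$ is regular. For regular $a$, the integrals $B_l$ and $\psi$ have values in $(-\infty,\infty]$, and they converge absolutely whenever they are nonpositive.

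Now let $a$ be regular and $y+a>0$. Put $\tau=\sqrt{1+y^2}$ and rotate the plane:
\begin{equation}\label{rot}
\xi=(v+yu)/\tau,\qquad z=(yv-u)/\tau .
\end{equation}
Then $v=(\xi+yz)/\tau$ and $u+av=\kappa(\xi-bz)$, where
\[
\kappa=\frac{y+a}{\tau}>0,\qquad b=\frac{1-ay}{y+a},\qquad b+y=\frac{1+y^2}{y+a}>0 .
\]
Consequently
\begin{gather}
B_l(y,a)=\tau^{-m}\int_0^\infty D_m(z)\,dz,\qquad
\psi(\lambda,y,a)=\tau^{-n}\int_{\lambda/\tau}^\infty D_n(z)\,dz, \label{tail}\\
D_m(z)=\int_{-\infty}^\infty\rho'(\kappa(\xi-bz))\,(\xi+yz)_+^m\,f(\xi^2+z^2)\,d\xi . \nonumber
\end{gather}
In the normal model, the shift $\xi=w+bz$ gives $D_m(z)=Kz^me^{-(1+b^2)z^2/2}J_m(z)$, with
\begin{equation}\label{J}
J_m(z)=\int_{-\infty}^\infty\rho'(\kappa w)\,\Big(b+y+\frac wz\Big)_+^m\,e^{-bzw}\,e^{-w^2/2}\,dw .
\end{equation}

\begin{lemma}\label{reflect}
If $a$ is regular, $y+a>0$ and $B_l(y,a)\le0$, then $b>0$, that is, $ay<1$.
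\end{lemma}
\noindent{\bf Proof.} Suppose $b\le0$. By (\ref{asym}), the integrand of (\ref{J}) at any $w>0$ exceeds the absolute value of the integrand at $-w$. So $J_m>0$ almost everywhere, and $B_l(y,a)>0$. \qed

\subsection{Properties of the Bayes estimators}

The substitution $u=(x-\mu)/\sigma$, $v=s/\sigma$ shows that the posterior expected loss of the estimate $x+as$ is proportional to $F_l(x/s,a)$. Hence $\delta_{\pi_l}=X+h_l(Y)S$, where $h_l(y)=c_0+g_{\pi_l}(y)$ minimizes $F_l(y,\cdot)$. In the next lemma $h_l(y)$ may be any minimizer. Parts (a) and (c), together with (\ref{ftc}), then show that there is only one.

\begin{lemma}\label{bayes}
\begin{enumerate}
\item[\bf (a)] $h_l$ is nonincreasing, and $h_l(y)\ge\max(-y,c_0)$.
\item[\bf (b)] $h_0(y)\to c_0$ as $y\to\infty$.
\item[\bf (c)] $B_l(y,a)<0$ for every regular $a<h_l(y)$.
\end{enumerate}
\end{lemma}
\noindent{\bf Proof.} {\bf (a)} If $a<-y$, then $U+aV<U-yV<0$ on $\{U<yV\}$, so $-y$ does strictly better than $a$. Hence $h_l(y)\ge-y$. The rest is the usual comparison of minimizers (cf.\ Milgrom and Shannon, 1994). Put $h_l(\infty)=c_0$, and suppose that $y<y'\le\infty$ and $a=h_l(y)<a'=h_l(y')$. On $\{U<yV\}$, the choice $a$ does at least as well as $a'$. On $\{yV\le U<y'V\}$ it does strictly better, since there $0\le U+aV<U+a'V$. Adding the two parts gives $F_l(y',a)<F_l(y',a')$, a contradiction.

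{\bf (b)} Let $c$ be the limit. Since $F_0(y,h_0(y))\le F_0(y,c_0)\le F_0(\infty,c_0)$, Fatou's lemma gives $F_0(\infty,c)\le F_0(\infty,c_0)$. So $c=c_0$ by uniqueness.

{\bf (c)} We may assume $y+a>0$. For $k>0$ let
\[
\Phi(\theta,k)=\int_{-\infty}^k\rho'(w)\,e^{\theta w-w^2/2}\,dw .
\]
Because $\rho'(w)$ has the sign of $w$, the function $\Phi$ increases in both arguments, strictly where it is finite. In the normal model, the substitution $w=u+av$ gives
\begin{equation}\label{Phi}
B_l(y,a)=K\int_0^\infty v^me^{-(1+a^2)v^2/2}\,\Phi\big(av,(y+a)v\big)\,dv .
\end{equation}
Rescaling $v$, we obtain for regular $s>-y$
\[
(1+s^2)^{\frac{m+1}2}B_l(y,s)=K\int_0^\infty r^me^{-r^2/2}\,
\Phi\Big(\frac{rs}{\sqrt{1+s^2}},\frac{r(y+s)}{\sqrt{1+s^2}}\Big)\,dr .
\]
Since $h_l(y)$ is a minimizer, (\ref{ftc}) provides a regular $t\in(a,h_l(y))$ with $B_l(y,t)\le0$. By Lemma \ref{reflect}, $ty<1$. Then $sy<1$ for all $s\in[a,t]$; when $y<0$, this is because $s>-y>0$. The derivative of $(y+s)/\sqrt{1+s^2}$ is $(1-sy)(1+s^2)^{-3/2}$, so both arguments of $\Phi$ increase with $s$ on $[a,t]$. The last display is therefore strictly smaller at $s=a$ than at $s=t$, where it is nonpositive. \qed

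\begin{lemma}\label{order}
If $\rho$ is even and $l>0$, then $h_l\le h_0$.
\end{lemma}
\noindent{\bf Proof.} See the Appendix.

\begin{corollary}\label{member}
We have $\delta_{\pi_0}\in C$. If $\rho$ is even and $l>0$, then $\delta_{\pi_l}\in C$ and $g_{\pi_l}\le g_{\pi_0}$.
\end{corollary}
\noindent{\bf Proof.} By Lemma \ref{bayes}(a), $g_{\pi_l}$ is nonnegative, nonincreasing and unbounded. It tends to $0$ by Lemmas \ref{bayes}(b) and \ref{order}. \qed

\section{Minimax conditions}

We first write the risk difference as an integral over the values of $g$, which requires no smoothness of $g$. The identity holds for every pair $(f,\rho)$ satisfying the standing assumptions.

\begin{lemma}\label{ierd}
Let $\delta_g\in C$ and $h=c_0+g$. For $c_0<a<\sup h$, let $y_a=\sup\{y:h(y)>a\}$, which is finite. Then
\begin{equation}\label{risk}
R((\mu,\sigma),\delta_g)-R((\mu,\sigma),\delta_0)=\int_{c_0}^{\sup h}\psi(\lambda,y_a,a)\,da .
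\end{equation}
\end{lemma}
\noindent{\bf Proof.} The difference in losses is
\[
\rho(U+h(Y)V)-\rho(U+c_0V)=\int_{c_0}^{\sup h}V\rho'(U+aV)\,1_{\{a<h(Y)\}}\,da .
\]
For each $a$, the event $\{a<h(Y)\}$ agrees almost surely with $\{Y<y_a\}=\{U+\lambda<y_aV\}$. Take expectations, using (\ref{neg}) with $l=0$ to justify Fubini's theorem. \qed

\begin{remark}
For absolutely continuous $g$, the substitution $a=h(y)$ turns the right side of (\ref{risk}) into $\int|g'(y)|\,\psi(\lambda,y,h(y))\,dy$. This is Kubokawa's form of the identity, and the sufficient conditions in Theorem 1 of JMS can be read off from it.
\end{remark}

\begin{proposition}\label{cond}
Assume {\bf (N)} or {\bf (P)}. Suppose that for all $\lambda>0$, all regular $a$ and all $y>-a$,
\begin{equation}\label{key}
B_0(y,a)\le0\quad\Longrightarrow\quad\psi(\lambda,y,a)\le0 .
\end{equation}
Then every $\delta_g\in C$ with $g\le g_{\pi_0}$ has risk at most that of $\delta_0$. If moreover $f>0$ and the conclusion of (\ref{key}) is always strict, then the risk is strictly smaller whenever $\mu>0$.
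\end{proposition}
\noindent{\bf Proof.} Let $a<\sup h$ be regular. For $y<y_a$ we have $a<h(y)\le h_0(y)$, so $B_0(y,a)<0$ by Lemma \ref{bayes}(c). Letting $y\uparrow y_a$ gives $B_0(y_a,a)\le0$. It follows that $\psi(\lambda,y_a,a)\le0$ for all $\lambda\ge0$: this is immediate if $\lambda=0$ or $y_a+a\le0$, and is (\ref{key}) otherwise. Under the additional hypotheses the inequality is strict for $\lambda>0$. Now apply (\ref{risk}). \qed

\section{Minimax results for the normal case}

\begin{theorem}\label{normal}
Consider the normal model with a loss satisfying (\ref{asym}).
\begin{enumerate}
\item[\bf (a)] Every $\delta_g\in C$ with $g\le g_{\pi_0}$ has risk at most that of $\delta_0$, and strictly smaller risk when $\mu>0$. It is minimax if $\rho(-\infty)=\rho(+\infty)$, and in particular if $\rho$ is convex or even.
\item[\bf (b)] These estimators include $\delta_{\pi_0}$ and, for even $\rho$, every $\delta_{\pi_l}$ with $l>0$.
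\end{enumerate}
\end{theorem}
\noindent{\bf Proof.} Part (b) is Corollary \ref{member}. For (a) we verify (\ref{key}) with strict inequality. Let $B_0(y,a)\le0$, so that $b>0$ by Lemma \ref{reflect}.

As a function of $z>0$, the factor $(b+y+w/z)_+^n\,e^{-bzw}$ in (\ref{J}) is strictly decreasing when $w>0$ and nondecreasing when $w<0$. Since $\rho'(\kappa w)$ has the sign of $w$, the function $J_n$ is strictly decreasing. (Its parts over $w>0$ and $w<0$ are finite for almost all $z$, and hence for all $z$ by monotonicity.)

Now use (\ref{tail}). If $J_n(\lambda/\tau)\le0$, then $D_n<0$ on $(\lambda/\tau,\infty)$, so $\psi(\lambda,y,a)<0$. Otherwise $D_n>0$ on $(0,\lambda/\tau)$, so $\psi(\lambda,y,a)<B_0(y,a)\le0$. \qed

\section{Minimax results for $L^p$ losses, symmetric or not}

\begin{theorem}\label{power}
Let $f$ be arbitrary, and let the loss be (\ref{lp}) with any $p>0$ and $c_2\ge c_1$.
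\begin{enumerate}
\item[\bf (a)] Every $\delta_g\in C$ with $g\le g_{\pi_0}$ has risk at most that of $\delta_0$ and is minimax. If $f>0$, its risk is strictly smaller when $\mu>0$.
\item[\bf (b)] These estimators include $\delta_{\pi_0}$ and, for $c_1=c_2$, every $\delta_{\pi_l}$ with $l>0$.
\end{enumerate}
\end{theorem}
\noindent{\bf Proof.} Again (b) is Corollary \ref{member}, and we verify (\ref{key}). Let $B_0(y,a)\le0$, so that $b>0$. In (\ref{tail}) substitute $\xi=\pm tz$ with $t>0$, and then $r=z\sqrt{1+t^2}$. As $\rho'$ is homogeneous of degree $p-1$, we obtain for $\lambda\ge0$
\begin{equation}\label{radial}
\psi(\lambda,y,a)=\frac{\kappa^{p-1}}{\tau^n}\int_0^\infty
\frac{G(t)}{(1+t^2)^{(n+p+1)/2}}\;M\Big(\frac\lambda\tau\sqrt{1+t^2}\Big)\,dt,
\end{equation}
where $M(x)=\int_x^\infty r^{n+p}f(r^2)\,dr$ and
\[
G(t)=\rho'(t-b)\,(y+t)_+^n+\rho'(-t-b)\,(y-t)_+^n .
\]
For $t<b$ we have $G(t)\le0$. For $t>b$ we have $y+t>0$, and $G(t)$ has the sign of
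\[
\frac{c_2}{c_1}-\Big(\frac{t+b}{t-b}\Big)^{p-1}\Big(\frac{(y-t)_+}{y+t}\Big)^n .
\]
If $p<1$, the subtracted term is less than $1$. If $p\ge1$, it is nonincreasing in $t$. In both cases it vanishes for $t\ge y$. Hence there is a $t_0\in[b,\infty)$ such that $G\le0$ on $(0,t_0)$ and $G\ge0$ on $(t_0,\infty)$.

Since $M$ is nonincreasing, replacing the factor $M$ in (\ref{radial}) by its value at $t=t_0$ can only increase the integrand. Comparing with (\ref{radial}) at $\lambda=0$ gives
\[
\psi(\lambda,y,a)\le\frac{M\big(\frac\lambda\tau\sqrt{1+t_0^2}\,\big)}{M(0)}\,B_0(y,a)\le0 .
\]
If $f>0$ and $\lambda>0$, the first inequality is strict, because $M$ is then strictly decreasing and $G(t)>0$ for large $t$. \qed

\section{Concluding remarks}

Theorem \ref{normal} contains {\bf (A)}, and Theorem \ref{power} contains {\bf (B)} and {\bf (C)}, since the assumption $f'<0$ of JMS forces $f>0$.

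The argument also yields somewhat more. JMS leave open the extension to other strictly bowl-shaped losses. They observe in a footnote that their normal case analysis needs convexity for the monotonicity of $g_{\pi_0}$. Lemma \ref{bayes} removes that need, so the improvement on $\delta_0$ holds in the normal model for all such losses satisfying (\ref{asym}), including bounded ones. Under $L^p$ loss, the density enters (\ref{radial}) only through the tail integral $M$, which is monotone for every $f$. No unimodality or likelihood ratio assumption is therefore required. For $0<p<1$, the result now covers asymmetric losses, the whole class $g\le g_{\pi_0}$, and, when $c_1=c_2$, the priors with $l>0$.

We make no claim about non-normal models combined with non-homogeneous losses, about losses violating (\ref{asym}), or about admissibility.

\section{Appendix}

\subsection{Proof of Lemma \ref{order}}

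Here $c_0=0$. Fix $y$ and a regular $a\in(0,h_l(y))$, so that $B_l(y,a)<0$ by Lemma \ref{bayes}(c). We claim that $B_0(y,a)<0$, and for this we may assume $y+a>0$.

Write (\ref{Phi}) as $B_l(y,a)=\int_0^\infty H(v)\,dv$, so that $B_0(y,a)=\int_0^\infty v^{-l}H(v)\,dv$. The function $H(v)$ has the sign of $\Phi(av,(y+a)v)$, which increases with $v$. If $H$ is negative throughout, the claim is clear. Otherwise $H$ changes sign once, from $-$ to $+$, at some $v_0>0$. Then $v^{-l}H(v)\le v_0^{-l}H(v)$, and so $B_0(y,a)\le v_0^{-l}B_l(y,a)<0$.

By the claim and (\ref{ftc}), $F_0(y,\cdot)$ is strictly decreasing on $[0,h_l(y)]$. Its minimizer $h_0(y)$ is nonnegative, and is therefore at least $h_l(y)$. \qed

\section*{References}
\begin{description}
\item Brewster, J.F. and Zidek, J.V. (1974). Improving on equivariant estimators. \emph{Ann. Statist.} {\bf 2}, 21--38.
\item Farrell, R.H. (1964). Estimators of a location parameter in the absolutely continuous case. \emph{Ann. Math. Statist.} {\bf 35}, 949--998.
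\item Jafari Jozani, M., Marchand, \'E. and Strawderman, W.E. (2012). Estimation of a nonnegative location parameter with unknown scale. arXiv:1207.5097.
\item Karlin, S. (1968). \emph{Total Positivity}, Vol.~I. Stanford University Press.
\item Katz, M.W. (1961). Admissible and minimax estimates of parameters in truncated spaces. \emph{Ann. Math. Statist.} {\bf 32}, 136--142.
\item Kiefer, J. (1957). Invariance, minimax sequential estimation, and continuous time processes. \emph{Ann. Math. Statist.} {\bf 28}, 573--601.
\item Kubokawa, T. (1994). A unified approach to improving equivariant estimators. \emph{Ann. Statist.} {\bf 22}, 290--299.
\item Kubokawa, T. (2004). Minimaxity in estimation of restricted parameters. \emph{J. Japan Statist. Soc.} {\bf 34}, 229--253.
\item Marchand, \'E. and Strawderman, W.E. (2005). Improving on the minimum risk equivariant estimator of a location parameter which is constrained to an interval or a half-interval. \emph{Ann. Inst. Statist. Math.} {\bf 57}, 129--143.
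\item Marchand, \'E. and Strawderman, W.E. (2012). A unified minimax result for restricted parameter spaces. \emph{Bernoulli} {\bf 18}, 635--643.
\item Maruyama, Y. (2003). A robust generalized Bayes estimator improving on the James--Stein estimator for spherically symmetric distributions. \emph{Statist. Decisions} {\bf 21}, 69--77.
\item Milgrom, P. and Shannon, C. (1994). Monotone comparative statics. \emph{Econometrica} {\bf 62}, 157--180.
\end{description}

\end{document}
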